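\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\vec}{\overrightarrow}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calL{\mathcal{L}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\eps{\varepsilon}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Quasi-range-compatible affine maps in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calS$ be an affine space of linear operators between finite-dimensional vector spaces $U$ and $V$
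over a field $\K$, let $D$ be a line through the origin in $V$, and set $n:=\dim V$.
A map $F : \calS \rightarrow V$ is quasi-range-compatible with respect to $D$ if
$F(s) \in \im s$ whenever $D \not\subset \im s$. De Seguins Pazzis proved that an affine map with this property
is an evaluation $s \mapsto s(x)$ if $\codim \calS \leq n-2$ and $\#\K>2$, or if $\codim \calS \leq n-3$.

We show that this is the case $k=0$ of a theorem that holds for every $k \geq 0$. If
$$\codim \calS<(k+1)n-\binom{k+2}{2},$$
with $n$ replaced by $n-1$ when $\#\K=2$, then there are a vector $x \in U$ and a subspace $U_0 \subset U$
of dimension at most $k$ such that $F(s)-s(x) \in s(U_0)$ whenever $D \not\subset s(U_0)$.
The bound is optimal for every field and every $k \leq n-2$.
The case $k=1$ gives the list of all quasi-range-compatible affine maps up to codimension $2n-4$
(up to $2n-6$ when $\#\K=2$).
\end{abstract}

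\section{Introduction}

Throughout, $\K$ is an arbitrary field, vector spaces are finite-dimensional, and affine subspaces are non-empty.
We fix vector spaces $U$ and $V$, write $\calL(U,V)$ for the space of linear maps from $U$ to $V$, and set
$$n:=\dim V \geq 1, \qquad
\eps:=\begin{cases} 0 & \text{if $\#\K>2$,} \\ 1 & \text{if $\#\K=2$.} \end{cases}$$

Consider a subset $\calS$ of $\calL(U,V)$ and a map $F : \calS \rightarrow V$.
One says that $F$ is \textbf{local} if it is the evaluation $s \mapsto s(x)$ at some $x \in U$, and
\textbf{range-compatible} if $F(s) \in \im s$ for every $s \in \calS$.
Given a $1$-dimensional linear subspace $D$ of $V$, one says that $F$ is
\textbf{quasi-range-compatible with respect to $D$} if $F(s) \in \im s$ for every $s \in \calS$ such that $D \not\subset \im s$.
When $D$ is not specified, this is required for at least one $D$.

These notions are due to de Seguins Pazzis \cite{RC1,QRC}. Range-compatibility of linear maps is a dual form of the
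problem of algebraic reflexivity, and quasi-range-compatible affine maps are a tool in the classification of
large spaces of matrices with bounded rank \cite{Revisited}.

\vskip 3mm
We begin with what is known. The main result of \cite{QRC} is the following one, in which the bound is optimal.

\begin{theo}[Theorem 5.1 of \cite{QRC}]\label{oldaffine}
On an affine subspace of $\calL(U,V)$ of codimension at most $n-2-\eps$, all quasi-range-compatible affine maps are local.
\end{theo}

Theorems 5.2 and 5.3 of \cite{QRC} examine one more value of the codimension, namely $n-1$, when $\#\K>2$.
For \emph{linear} subspaces, more is known:

\begin{theo}[Theorem 4.4 (b), (c) of \cite{QRC}]\label{oldlinear}
Let $S$ be a linear subspace of $\calL(U,V)$ of codimension at most $2n-4-2\eps$.
If $S$ carries a non-local quasi-range-compatible group homomorphism, then $1 \leq \dim Sx \leq 1+\eps$ for some $x \in U$.
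\end{theo}

The results of \cite{RC1,RC2} on range-compatible maps also concern linear subspaces, and they stop at codimension $2n-3$.
Later work has dealt with symmetric, alternating and Hermitian matrices \cite{RCsym,RCherm}.
We know of no structure theorem for general affine subspaces beyond codimension $n-1$, nor for general linear subspaces
beyond codimension $2n-3$.

\vskip 3mm
Past the bound of Theorem \ref{oldaffine} there are non-local maps, so the question is how far from local they can be.
We measure this as follows.

\begin{Def}
Let $\calS \subset \calL(U,V)$, let $D$ be a $1$-dimensional linear subspace of $V$, and let $k \geq 0$.
A map $F : \calS \rightarrow V$ is \textbf{$k$-local with respect to $D$} if there are a vector $x \in U$ and a linear subspace
$U_0$ of $U$ such that $\dim U_0 \leq k$ and
\begin{equation}\label{klocal}
\forall s \in \calS, \quad D \not\subset s(U_0) \; \Rightarrow \; F(s)-s(x) \in s(U_0).
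\end{equation}
\end{Def}

The $0$-local maps are the local ones, and \eqref{klocal} implies that $F$ is quasi-range-compatible with respect to $D$.
In matrix terms, \eqref{klocal} says that, after a change of basis and the subtraction of a local map,
the quasi-range-compatibility of $F$ is accounted for by at most $k$ fixed columns.

Our main result (Theorem \ref{maintheo}) is that all quasi-range-compatible affine maps on an affine subspace $\calS$ are $k$-local
provided that
$$\codim \calS<(k+1)(n-\eps)-\binom{k+2}{2}.$$
This bound is optimal for all fields and all $k \leq n-2$. For $\#\K>2$, the greatest admissible codimensions are
$$n-2, \quad 2n-4, \quad 3n-7, \quad 4n-11, \quad \dots, \quad \binom{n}{2}-1.$$
The case $k=0$ is Theorem \ref{oldaffine}. The case $k=1$ yields an explicit classification on affine subspaces in the whole range of
Theorem \ref{oldlinear} (see Theorem \ref{classtheo}). We consider affine maps only:
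non-linear group homomorphisms, which are allowed in Theorem \ref{oldlinear}, are not treated here.

The proofs in \cite{QRC} go by induction on $\dim V$, through quotients of the target space. We work in the source space instead,
and we use none of the above theorems. Section \ref{techniques} collects elementary facts on duality.
Section \ref{tensors} contains our main tool, an inequality for spaces that contain many rank $1$ tensors.
The main theorem is proved in Section \ref{mainsection}, and the classification in Section \ref{classsection}.

\section{Duality and restriction techniques}\label{techniques}

\subsection{A numerical function}

\begin{Not}
For integers $N$ and $r$ with $r \geq 0$, we set
$$b(N,r):=\sum_{i=0}^{r-1} \max(N-i,0).$$
\end{Not}

This function is non-decreasing in each variable, and it satisfies
\begin{equation}\label{additivity}
b(N,r+r')=b(N,r)+b(N-r,r')
\end{equation}
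and
\begin{equation}\label{lowerb}
b(N,r) \geq rN-\binom{r}{2}.
\end{equation}

\subsection{Orthogonality and restrictions}

\begin{Not}
Let $E$ and $W$ be vector spaces and $T$ be a linear subspace of $E \otimes W$. For a linear subspace $W'$ of $W$, we set
$$\tau_T(W'):=\dim\bigl(T \cap (E \otimes W')\bigr).$$
\end{Not}

We put $V^\star \otimes W$ and $\calL(W,V)$ in duality by $\langle \varphi \otimes w,s\rangle:=\varphi(s(w))$.
For $\calR \subset \calL(W,V)$, we write $\calR_{|W'}$ for the set of restrictions to $W'$ of the elements of $\calR$.
Its codimension is always taken in $\calL(W',V)$.

\begin{lemma}\label{restriction}
Let $T \subset E \otimes W$ and $W' \subset W$ be linear subspaces, and let $\overline{T}$ be the image of $T$ in $E \otimes (W/W')$.
\begin{enumerate}[(a)]
\item For every linear subspace $W''$ of $W$ that includes $W'$,
$$\tau_{\overline{T}}(W''/W')=\tau_T(W'')-\tau_T(W').$$
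\item Suppose that $E=V^\star$ and $T=R^\bot$, where $R$ is the translation vector space of an affine subspace $\calR$ of $\calL(W,V)$. Then
$$\codim \calR_{|W'}=\tau_T(W') \leq \codim \calR.$$
Moreover, $\overline{T}$ is the orthogonal of $\{s \in R : s_{|W'}=0\}$, seen as a subspace of $\calL(W/W',V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse image of $E \otimes (W''/W')$ in $E \otimes W$ is $E \otimes W''$. Hence the projection maps
$T \cap (E \otimes W'')$ onto $\overline{T} \cap (E \otimes (W''/W'))$, with kernel $T \cap (E \otimes W')$. This gives (a).

The orthogonal of $R_{|W'}$ in $V^\star \otimes W'$ is $T \cap (V^\star \otimes W')$, which gives the first part of (b).
An operator that vanishes on $W'$ is orthogonal to $\overline{T}$ if and only if it belongs to $T^\bot=R$, which gives the second part.
\end{proof}

\subsection{Testing with linear forms}

\begin{Not}
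For each $1$-dimensional linear subspace $D$ of $V$, we choose $d \in D \setminus \{0\}$ and set
$$A_D:=\{\varphi \in V^\star : \varphi(d)=1\}.$$
This is an affine subspace of dimension $n-1$ that does not contain $0$.
\end{Not}

\begin{lemma}\label{separation}
Let $V'$ be a linear subspace of $V$, and let $v \in V$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $D \subset V'$ or $v \in V'$;
\item every $\varphi \in A_D$ that vanishes on $V'$ vanishes at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). If (i) fails, then $d$ and $v$ are non-zero in $V/V'$. As $(V/V')^\star$ is not the union of two proper subspaces,
some linear form vanishes on $V'$ but neither at $d$ nor at $v$. One of its scalar multiples contradicts (ii).
\end{proof}

\section{Spaces with many rank $1$ tensors}\label{tensors}

\subsection{Main result}

\begin{theo}\label{keytheo}
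Let $E$ and $W$ be vector spaces, $T$ be a linear subspace of $E \otimes W$, and $A$ be an affine subspace of $E$
of dimension $\nu-1$ with $0 \not\in A$.
Assume that for every $\varphi \in A$ there exists $w \in W \setminus \{0\}$ such that $\varphi \otimes w \in T$.
Then $W$ has a non-zero linear subspace $W'$ such that
$$\tau_T(W') \geq b(\nu-\eps,\dim W')+\eps.$$
\end{theo}

This can be read as a statement on locally linearly dependent spaces, that is, spaces of operators in which every vector is annihilated by
a non-zero operator. Taking for $T$ the kernel of the evaluation map, we find that if $\#\K>2$, then such a space has a subspace of some
dimension $r \geq 1$ whose ranges span a space of dimension at most $\binom{r}{2}$.
Over large fields, this bound is known from the work of Atkinson and Lloyd on primitive spaces \cite{AtkLloyd};
see \cite{LLD1,LLD2} for the translation. We claim no novelty for infinite fields, where our proof is the classical
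leading monomial argument that goes back to Macaulay \cite{Macaulay}.

The difficulty lies in small finite fields. There, we start from the counting method by which Meshulam and \v Semrl \cite{MS}
obtain one operator of small rank. We apply it at all levels of a flag at once, and we control the resulting sum with the next lemma.

\subsection{A lemma}

\begin{lemma}\label{sequences}
Let $N \geq 0$ be an integer, and set $B(j):=b(N,j)+\eps$ for $j \geq 1$. Let $\sigma_1,\dots,\sigma_m$ be non-negative integers such that
$\sigma_{j+1} \leq \sigma_j+1$ for all $j<m$, and
$$\forall j \in \lcro 1,m\rcro, \quad \sigma_1+\cdots+\sigma_j<B(j).$$
Then $\sum_{i \in I} \sigma_i<B(\# I)$ for every non-empty subset $I$ of $\lcro 1,m\rcro$.
\end{lemma}

\begin{proof}
Suppose otherwise, and take a counter-example $I$ of least cardinality $k$. Then
$$\forall i \in I, \quad \sigma_i \geq N-k+1.$$
Indeed, if $k=1$ then $\sigma_i \geq B(1) \geq N$. If $k>1$, then $I \setminus \{i\}$ is not a counter-example, so
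$\sigma_i>B(k)-B(k-1) \geq N-k+1$.

Set $j:=\max I$, and list the elements of $\lcro 1,j\rcro \setminus I$ as $i_1>\cdots>i_{j-k}$.
Let $l \in \lcro 1,j-k\rcro$, and let $i$ be the least element of $I$ greater than $i_l$.
The integers strictly between $i_l$ and $i$ are among $i_1,\dots,i_{l-1}$, so $i-i_l \leq l$. Hence
$\sigma_{i_l} \geq \sigma_i-l \geq N-k+1-l$. Since also $\sigma_{i_l} \geq 0$, identity \eqref{additivity} gives
$$\sigma_1+\cdots+\sigma_j \geq B(k)+\sum_{l=1}^{j-k} \max(N-k+1-l,0)=B(k)+b(N-k,j-k)=B(j),$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{keytheo} for infinite fields}

Whatever the field, we may replace $E$ with $\Vect(A)$ and $T$ with $T \cap (\Vect(A) \otimes W)$.
So, in this section and in the next one, $\dim E=\nu$ and $A$ is an affine hyperplane of $E$. We set $m:=\dim W \geq 1$.

Assume that $\K$ is infinite, and take a basis $(e_1,\dots,e_\nu)$ of $E$. For $t \in \K^\nu$, consider the linear map
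$$M(t) : w \in W \longmapsto \Bigl(\sum_i t_i e_i\Bigr) \otimes w+T \in (E \otimes W)/T.$$
It is non-injective for all $t$ outside some linear hyperplane. Therefore its $m \times m$ minors, if any, vanish as polynomials in $t$.
Taking a kernel vector over $\K(t_1,\dots,t_\nu)$ and clearing denominators, we get a non-zero polynomial map
$w : \K^\nu \rightarrow W$ such that $M(t)w(t)=0$ for all $t$.

Choose a basis $(p_1,\dots,p_r)$ of the space of polynomials $\{\xi \circ w \mid \xi \in W^\star\}$ whose leading monomials
$\mu_1,\dots,\mu_r$, for the lexicographic order, are pairwise distinct. Then $w(t)=\sum_j p_j(t)\,w_j$ for some vectors $w_1,\dots,w_r$.
These are linearly independent, because $\xi \mapsto (\xi(w_j))_j$ maps $W^\star$ onto $\K^r$.
Let $W'$ be their span. The tensors
$$\sum_{i,j} t_i\,p_j(t)\; e_i \otimes w_j \qquad (t \in \K^\nu)$$
belong to $T \cap (E \otimes W')$. A linear form on $E \otimes W'$ with coefficients $c_{i,j}$ annihilates all of them if and only if
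$\sum c_{i,j}\,t_i\,p_j$ is the zero polynomial. Hence $\tau_T(W')$ is at least the rank of the family $(t_i\,p_j)$,
and thus at least the number of distinct monomials $t_i\,\mu_j$.

Each set $\{t_1\mu_j,\dots,t_\nu\mu_j\}$ has $\nu$ elements. Two of these sets share at most one element, since for $j \neq j'$ the equality
$t_i/t_{i'}=\mu_{j'}/\mu_j$ determines $i$ and $i'$. Their union therefore has at least $b(\nu,r)$ elements, as required.

\subsection{Proof of Theorem \ref{keytheo} for finite fields}

Assume that $\K$ has $q$ elements, and write $\tau:=\tau_T$. Define
$$h(0):=0 \quad \text{and} \quad h(a):=q^{a-1} \quad \text{for $a \geq 1$.}$$
A linear subspace of $E$ of dimension at most $a$ contains at most $h(a)$ points of $A$.
The successive increments of $h$ are $1,\,q-1,\,q(q-1),\dots$, so $h$ is increasing and convex on the non-negative integers.

We build a complete flag $\{0\}=W_0 \subset W_1 \subset \cdots \subset W_m=W$ as follows: given $W_{j-1}$, we choose
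$w_j \not\in W_{j-1}$ so that $\tau(W_{j-1}+\K w_j)$ is as large as possible, and we set $W_j:=W_{j-1}+\K w_j$. Put
$$a_j:=\tau(W_j)-\tau(W_{j-1}) \quad \text{and} \quad \sigma_j:=\min_{1 \leq i \leq j}(a_i+j-i).$$
Note that $0 \leq \sigma_j \leq a_j$ and $\sigma_{j+1} \leq \sigma_j+1$.

\begin{claim}\label{count}
We have $q^{\nu-1} \leq h(\sigma_1)+\cdots+h(\sigma_m)$.
\end{claim}

\begin{proof}
Let $A_j$ be the set of all $\varphi \in A$ such that $\varphi \otimes w \in T$ for some $w \in w_j+W_{j-1}$.
By assumption, $A_1,\dots,A_m$ cover $A$. So it suffices to prove that $\# A_j \leq h(\sigma_j)$.

Let $1 \leq i \leq j$. For $w \in w_j+W_{j-1}$, consider the linear subspace
$$E_i(w):=\{\varphi \in E : \; \varphi \otimes w \in T+E \otimes W_{i-1}\}.$$
Since $w \not\in W_{i-1}$, Lemma \ref{restriction}(a) and the choice of $w_i$ give
$$\dim E_i(w)=\tau(W_{i-1}+\K w)-\tau(W_{i-1}) \leq a_i.$$
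Moreover, $E_i(w)$ depends only on the class of $w$ modulo $W_{i-1}$, and there are $q^{j-i}$ such classes.
The spaces $E_i(w)$ cover $A_j$, whence
$$\# A_j \leq q^{j-i}\,h(a_i) \leq h(a_i+j-i).$$
It remains to take the minimum over $i$.
\end{proof}

Suppose now that the conclusion of the theorem fails. Set $N:=\nu-\eps$ and $B(j):=b(N,j)+\eps$. Then
$$\forall j \in \lcro 1,m\rcro, \quad \sigma_1+\cdots+\sigma_j \leq \tau(W_j)<B(j).$$
Let $\rho_1 \geq \cdots \geq \rho_m$ be the numbers $\sigma_j$ in non-increasing order, and set
$$c_1:=\nu-1 \quad \text{and} \quad c_j:=\max(N-j+1,0) \quad \text{for $j \geq 2$.}$$
As $c_1+\cdots+c_j=B(j)-1$, Lemma \ref{sequences} shows that
$$\forall j \in \lcro 1,m\rcro, \quad \Delta_j:=\sum_{i=1}^j (c_i-\rho_i) \geq 0.$$
We conclude with the standard argument for weak majorization. Set $\delta_j:=h(\rho_j+1)-h(\rho_j)$ for $j \leq m$, and $\delta_{m+1}:=0$.
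By convexity, the sequence $(\delta_j)$ is non-increasing and $h(c_j)-h(\rho_j) \geq \delta_j\,(c_j-\rho_j)$. Hence
$$\sum_{j=1}^m \bigl(h(c_j)-h(\rho_j)\bigr) \geq \sum_{j=1}^m \delta_j\,(c_j-\rho_j)=\sum_{j=1}^m (\delta_j-\delta_{j+1})\,\Delta_j \geq 0.$$
Together with Claim \ref{count}, this yields
$$q^{\nu-1} \leq \sum_{j=1}^m h(c_j) \leq h(\nu-1)+\sum_{a=1}^{N-1} h(a).$$
If $q=2$, then $N=\nu-1$ and the right-hand side equals $2^{\nu-1}-1$.
If $q \geq 3$, then $N=\nu$ and the right-hand side is at most $2\,\frac{q^{\nu-1}-1}{q-1} \leq q^{\nu-1}-1$.
Both cases are absurd, and Theorem \ref{keytheo} is proved.

\section{Quasi-range-compatible maps and $k$-local maps}\label{mainsection}

\subsection{Statement of the main results}

\begin{theo}\label{maintheo}
Let $k \geq 0$ be an integer, and $\calS$ be an affine subspace of $\calL(U,V)$ such that
$$\codim \calS<(k+1)(n-\eps)-\binom{k+2}{2}.$$
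Then every affine map on $\calS$ that is quasi-range-compatible with respect to a $1$-dimensional subspace $D$ of $V$
is $k$-local with respect to $D$.
\end{theo}

This follows from a more precise statement, which needs no assumption on the codimension.

\begin{theo}\label{structuretheo}
Let $\calS$ be an affine subspace of $\calL(U,V)$, and $F : \calS \rightarrow V$ be a quasi-range-compatible affine map.
Then there are a vector $x \in U$ and a linear subspace $U_0$ of $U$, of dimension $r$ say, such that:
\begin{enumerate}[(a)]
\item condition \eqref{klocal} holds for every $D$ with respect to which $F$ is quasi-range-compatible;
\item $\codim \calS \geq \codim \calS_{|U_0} \geq b(n-1-\eps,r)$.
\end{enumerate}
\end{theo}

By \eqref{lowerb}, point (b) implies
$$\dim \calS_{|U_0} \leq \binom{r+1}{2}+\eps r,$$
a bound that involves neither $\dim U$ nor $\dim V$. In particular, if no non-zero subspace $U_0$ satisfies this inequality,
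then all quasi-range-compatible affine maps on $\calS$ are local.

If $F$ is range-compatible, then point (a) applies to every $D$, and hence $F(s)-s(x) \in s(U_0)$ for \emph{all} $s \in \calS$.
This is a quantitative statement in the spirit of Larson's reduction of algebraic reflexivity to finite rank operators \cite{Larson}.

For linear subspaces, one space $U_0$ serves for all maps at once.

\begin{theo}\label{lineartheo}
Let $S$ be a linear subspace of $\calL(U,V)$. There is a linear subspace $U_0$ of $U$, with
$\codim S \geq \codim S_{|U_0} \geq b(n-1-\eps,\dim U_0)$, that has the following property.
For every $1$-dimensional subspace $D$ of $V$, the linear maps on $S$ that are quasi-range-compatible with respect to $D$ are exactly the maps
$$s \longmapsto s(x)+G(s_{|U_0}),$$
where $x \in U$ and $G : S_{|U_0} \rightarrow V$ is linear and quasi-range-compatible with respect to $D$.
\end{theo}

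\subsection{Optimality of the bound}

Let $0 \leq k \leq n-2$, set $r:=k+1$, and assume that $p:=\dim U \geq r$ (otherwise the conclusion of Theorem \ref{maintheo} is trivial).
We construct a \emph{linear} subspace $S$ of codimension $r(n-\eps)-\binom{r+1}{2}$, and a linear map $F$ on $S$ that is
quasi-range-compatible, but not $k$-local, with respect to some $D$.

For $\varphi \in A_D$, set
$$X_\varphi:=\bigl\{u \in U : \; \forall s \in S, \; \varphi(F(s))=\varphi(s(u))\bigr\}.$$
If no $X_\varphi$ is empty, then $F$ is quasi-range-compatible with respect to $D$, by Lemma \ref{separation}.
If \eqref{klocal} holds, then $x+U_0$ meets every $X_\varphi$. Indeed, the linear form $s \mapsto \varphi(F(s)-s(x))$ then vanishes at the
common zeros of the forms $s \mapsto \varphi(s(u))$ with $u \in U_0$, and hence it is one of them.
So it suffices to arrange that each $X_\varphi$ is a single point, and that these points span an affine subspace of dimension $r$.

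\vskip 3mm
\noindent \textbf{Case 1:} $\#\K>2$. \\
We extend the alternating example given for $r=2$ in Section 4.1 of \cite{QRC}.
Take $U=\K^p$ and $V=\K^n$, with standard bases $(u_i)$ and $(e_i)$, and $d:=e_{r+1}$.
Let $S$ consist of all the matrices
$$s=\begin{bmatrix}
P & [?]_{(r+1) \times (p-r)} \\
[0]_{(n-r-1) \times r} & [?]_{(n-r-1) \times (p-r)}
\end{bmatrix}$$
in which $P$ is made of the first $r$ columns of an alternating matrix $\begin{bmatrix} P & C \end{bmatrix} \in \Mat_{r+1}(\K)$,
and the question marks stand for arbitrary blocks. Then $\codim S=rn-\binom{r+1}{2}$.
The column $C$ is a linear function of $P$, and we define $F(s)$ as $C$ followed by $n-r-1$ zeros.

Let $\varphi \in A_D$. As $\begin{bmatrix} P & C \end{bmatrix}$ is alternating and $\varphi(e_{r+1})=1$, we have
$$\forall s \in S, \quad \sum_{i=1}^r \varphi(e_i)\,\varphi(s(u_i))+\varphi(F(s))=0.$$
Thus $X_\varphi$ contains $-\sum_{i=1}^r \varphi(e_i)\,u_i$. It contains no other point, because $S$ contains every matrix
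supported by the $(r+1)$-th row. As $\varphi$ varies, these points fill $\Vect(u_1,\dots,u_r)$.

\vskip 3mm
\noindent \textbf{Case 2:} $\#\K=2$. \\
Take bases $(u_1,\dots,u_p)$ of $U$ and $(d,e_1,\dots,e_{n-1})$ of $V$. Set $u_0:=0$ and
$$V_0:=\Vect(e_1,\dots,e_r), \qquad V_i:=\Vect(e_1,\dots,e_{i-1},e_i+d) \quad \text{for $1 \leq i \leq r$.}$$
Let $S$ consist of the operators $s$ for which there exists $(v_0,\dots,v_r) \in V_0 \times \cdots \times V_r$ with
$s(u_i)=v_0+v_i$ for all $i \in \lcro 1,r\rcro$. Since $V_0 \cap V_1=\{0\}$, this list is determined by $s$.
Hence $\codim S=rn-r-\binom{r+1}{2}$, and $F(s):=v_0$ defines a linear map.

Each $\varphi \in A_D$ vanishes on exactly one $V_i$. The index $i$ is the least one in $\lcro 1,r\rcro$ such that $\varphi(e_i)=1$,
or $0$ if there is none. Given $u=\sum_{j=1}^p \lambda_j u_j$, set $\lambda_0:=1+\lambda_1+\cdots+\lambda_r$. Then
$$F(s)+s(u)=\sum_{j=0}^r \lambda_j v_j+\sum_{j>r} \lambda_j\,s(u_j).$$
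The vectors on the right-hand side vary independently, so $u \in X_\varphi$ if and only if $\lambda_j=0$ for all
$j \in \lcro 0,p\rcro \setminus \{i\}$. That is, $X_\varphi=\{u_i\}$.
Every $i \in \lcro 0,r\rcro$ occurs, and $u_0,\dots,u_r$ are affinely independent.

\subsection{A lemma}

Let $F$ be an affine map on an affine subspace $\calS$ of $\calL(U,V)$. Set $W:=U \times \K$ and, for $s \in \calS$,
$$\widetilde{s} : (u,\lambda) \in W \longmapsto s(u)-\lambda F(s) \in V.$$
The operators $\widetilde{s}$ form an affine subspace $\widetilde{\calS}$ of $\calL(W,V)$.
We denote by $T \subset V^\star \otimes W$ the orthogonal of its translation vector space. Thus $\varphi \otimes w \in T$ if and only if
$s \mapsto \varphi(\widetilde{s}(w))$ is constant on $\calS$.

\begin{Def}
A \textbf{witness} for $\varphi \in V^\star$ is a vector $w=(u,\lambda) \in W$ such that $\lambda \in \{0,1\}$ and
$\varphi(\widetilde{s}(w))=1-\lambda$ for all $s \in \calS$.
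\end{Def}

A witness $w$ for $\varphi$ is non-zero and satisfies $\varphi \otimes w \in T$.
The two values of $\lambda$ reflect the distinction between good and bad hyperplanes that is made in Section 3.2 of \cite{QRC}.

\begin{lemma}\label{witness}
If $F$ is quasi-range-compatible with respect to $D$, then every $\varphi \in A_D$ has a witness.
\end{lemma}

\begin{proof}
The functions $s \mapsto \varphi(s(u))$, for $u \in U$, form a vector space $Z$ of affine functions on $\calS$.
If $1 \in Z$, we get a witness $(u,0)$.

Otherwise, the linear parts of a basis of $Z$ are independent, so this basis is part of a system of affine coordinates on $\calS$.
Hence $Z$ contains every affine function that vanishes at all the common zeros of $Z$.
At such a zero $s$, the form $\varphi$ vanishes on $\im s$. Then $D \not\subset \im s$, so $F(s) \in \im s$ and $\varphi(F(s))=0$.
Therefore $\varphi \circ F \in Z$, and we get a witness $(u,1)$.
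\end{proof}

\subsection{Proofs of Theorems \ref{maintheo} and \ref{structuretheo}}

We start with Theorem \ref{structuretheo}. We keep the above notation, and set $\tau:=\tau_T$ and $N:=n-\eps$.
Call a non-zero linear subspace $W'$ of $W$ \textbf{heavy} if
$$\tau(W') \geq b(N,\dim W')+\eps.$$
By Lemma \ref{witness} and Theorem \ref{keytheo}, heavy subspaces exist. We fix one, $W'$, of greatest dimension $m$.
This choice does not involve $D$. Now, let $D$ be any line with respect to which $F$ is quasi-range-compatible.

\begin{claim}\label{maximal}
For all $\varphi \in A_D$ and $s \in \calS$, there exists $w=(u,\lambda) \in W'$ such that $\lambda \in \{0,1\}$ and
$\varphi(\widetilde{s}(w))=1-\lambda$.
\end{claim}

\begin{proof}
Suppose that this fails for some pair $(\varphi,s)$. Let $A'$ be the set of all $\psi \in A_D$ that coincide with $\varphi$ on
$\widetilde{s}(W')$. It is an affine subspace that contains $\varphi$ but not $0$, and its dimension $\nu-1$ satisfies $\nu \geq n-m$.

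No $\psi \in A'$ has a witness in $W'$, since such a witness would satisfy the conclusion for $(\varphi,s)$.
By Lemma \ref{witness}, every $\psi \in A'$ therefore has a witness that is non-zero in $W/W'$.
Thus Theorem \ref{keytheo} applies to $A'$ and to the image of $T$ in $V^\star \otimes (W/W')$.
With Lemma \ref{restriction}(a), it gives a subspace $W'' \supset W'$ of dimension $m+m'$, with $m' \geq 1$, such that
$$\tau(W'')-\tau(W') \geq b(\nu-\eps,m') \geq b(N-m,m').$$
By \eqref{additivity}, we obtain $\tau(W'') \geq b(N,m+m')+\eps$. So $W''$ is heavy, which contradicts the choice of $W'$.
\end{proof}

Set $U_0:=\{u \in U : (u,0) \in W'\}$ and $r:=\dim U_0$. Lemma \ref{restriction}(b), applied to $\calS$ and to $\widetilde{\calS}$, gives
$$\codim \calS \geq \codim \calS_{|U_0}=\tau(U_0 \times \{0\}).$$
Observe that if $\varphi$ vanishes on $s(U_0)$, then the vector $w$ from Claim \ref{maximal} must have $\lambda=1$.

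\vskip 3mm
\noindent \textbf{Case 1:} $W'=U_0 \times \{0\}$. \\
Let $s \in \calS$. By the observation, no $\varphi \in A_D$ vanishes on $s(U_0)$, and hence $D \subset s(U_0)$.
So \eqref{klocal} holds with $x:=0$. Moreover, $\codim \calS_{|U_0}=\tau(W') \geq b(N,r) \geq b(N-1,r)$.

\vskip 3mm
\noindent \textbf{Case 2:} $W'=(U_0 \times \{0\}) \oplus \K(x,1)$ for some $x \in U$. \\
Let $s \in \calS$, and let $\varphi \in A_D$ vanish on $s(U_0)$. By the observation, there exists $u \in U_0$ such that
$\varphi(s(x+u)-F(s))=0$, and hence $\varphi(F(s)-s(x))=0$. Lemma \ref{separation} then yields \eqref{klocal}.
Finally, $V^\star \otimes (U_0 \times \{0\})$ has codimension $n$ in $V^\star \otimes W'$, so
$$\codim \calS_{|U_0} \geq \tau(W')-n \geq b(N,r+1)+\eps-n=b(N-1,r).$$

\vskip 3mm
In both cases $x$ and $U_0$ are chosen independently of $D$. This proves Theorem \ref{structuretheo}.

If $r \geq k+1$ in that theorem, then \eqref{lowerb} gives
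$$\codim \calS \geq b(N-1,k+1) \geq (k+1)N-\binom{k+2}{2}.$$
Hence $r \leq k$ under the assumption of Theorem \ref{maintheo}, which is therefore proved as well.

\subsection{Proof of Theorem \ref{lineartheo}}

Here we set $T:=S^\bot \subset V^\star \otimes U$, and again $N:=n-\eps$.
Among the subspaces $U_0$ of $U$ such that $\tau_T(U_0) \geq b(N-1,\dim U_0)$, of which $\{0\}$ is one, we take one of greatest dimension $r$.
It satisfies the stated inequalities, by Lemma \ref{restriction}(b).

Let $\overline{T}$ be the image of $T$ in $V^\star \otimes (U/U_0)$. It is the orthogonal of
$$S_0:=\{s \in S : s_{|U_0}=0\} \subset \calL(U/U_0,V).$$
By Lemma \ref{restriction}, identity \eqref{additivity} and the maximality of $r$, every non-zero subspace $X$ of $U/U_0$ satisfies
\begin{equation}\label{light}
\codim (S_0)_{|X}=\tau_{\overline{T}}(X)<b(N-1-r,\dim X).
\end{equation}

The maps described in the theorem are clearly quasi-range-compatible with respect to $D$.
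Conversely, let $F : S \rightarrow V$ be linear and quasi-range-compatible with respect to $D$.
Apply Theorem \ref{structuretheo} to its restriction to $S_0$. By \eqref{light}, the resulting subspace of $U/U_0$ is zero,
so this restriction is local. After subtracting a local map from $F$, we may assume that $F$ vanishes on $S_0$.
Then $F(s)=G(s_{|U_0})$ for some linear map $G$ on $S_{|U_0}$.

Suppose that $G$ is not quasi-range-compatible with respect to $D$. By Lemma \ref{separation}, there are $s \in S$ and $\varphi \in A_D$
such that $\varphi$ vanishes on $s(U_0)$ but not at $F(s)$. The forms of $A_D$ that coincide with $\varphi$ on $s(U_0)+\K F(s)$
make up an affine subspace $A'$ of dimension $\nu-1$, with $\nu \geq n-1-r$.
By \eqref{light}, the conclusion of Theorem \ref{keytheo} fails for $A'$ and $\overline{T}$.
Hence there exists $\psi \in A'$ such that $\psi \otimes z \not\in \overline{T}$ for all non-zero $z \in U/U_0$.
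This means that the forms $\psi \circ s_0$, for $s_0 \in S_0$, fill $(U/U_0)^\star$.

In particular, $\psi \circ (s-s_0)=0$ for some $s_0 \in S_0$. Quasi-range-compatibility then gives
$0=\psi(F(s-s_0))=\varphi(F(s))$, a contradiction. Theorem \ref{lineartheo} follows.

\section{The classification up to codimension $2n-4$}\label{classsection}

\subsection{The result}

For $u \in U$, we write $\calS u:=\{s(u) \mid s \in \calS\}$.

\begin{theo}\label{classtheo}
Let $\calS$ be an affine subspace of $\calL(U,V)$ with $\codim \calS \leq 2n-4-2\eps$, and $D$ be a $1$-dimensional linear subspace of $V$.
An affine map $F : \calS \rightarrow V$ is quasi-range-compatible with respect to $D$ if and only if it is local, or it is the sum of a local map
and of an affine map $G$ that fits one of the following descriptions, where $L=\calS u$ for some $u \in U$.
\begin{enumerate}[(a)]
\item $L=\{y\}$ with $y \in D \setminus \{0\}$, and $G$ is arbitrary.
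\item $L=\{y\}$ with $y \not\in D$, and $G$ takes its values in $\K y$.
\item $L=D$, and $G(s)=g(s(u))$ for some linear map $g : D \rightarrow V$.
\item One of the following holds:
\begin{itemize}
\item $\#\K=3$, and $L$ is an affine line that meets $D$ and does not contain $0$;
\item $\#\K=2$, and $L$ is an affine line that does not meet $D$;
\item $\#\K=2$, and $L$ is an affine plane that meets $D \setminus \{0\}$.
\end{itemize}
Then $L \setminus D$ is a basis of $\Vect(L)$, and $G(s)=g(s(u))$ for some endomorphism $g$ of $\Vect(L)$ that is diagonal in this basis.
\item $\#\K=2$, $L=\{d,y\}$ with $D=\K d$ and $y \not\in D$, and $G(s)=g(s(u))+f(s)\,y$ for some affine function
$f : \calS \rightarrow \K$ and some linear map $g : \Vect(L) \rightarrow V$ such that $g(y) \in \K y$.
\end{enumerate}
\end{theo}

For $n \geq 3$ and $\#\K>2$, this covers the codimension $n-1$ that is studied in Theorems 5.2 and 5.3 of \cite{QRC}.
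The cases in which $L$ is a linear subspace correspond to Propositions 4.2 and 4.3 of the same article.

\subsection{Proof of Theorem \ref{classtheo}}

Given $u \in U$, set $L:=\calS u$ and $L':=L \setminus (D \setminus \{0\})$. In each of the five cases,
\begin{equation}\label{onecolumn}
\forall s \in \calS, \quad s(u) \in L' \; \Rightarrow \; G(s) \in \K\,s(u).
\end{equation}
Since $D \subset \im s$ whenever $s(u) \not\in L'$, the listed maps are quasi-range-compatible with respect to $D$.

Conversely, let $F$ be affine, non-local and quasi-range-compatible with respect to $D$.
Take $x$ and $U_0$ as in Theorem \ref{structuretheo}. As $b(n-1-\eps,2) \geq 2n-3-2\eps$, we have $\dim U_0 \leq 1$.
As $F$ is non-local, $U_0=\K u$ for some $u \neq 0$. Then $G : s \mapsto F(s)-s(x)$ is non-local and satisfies \eqref{onecolumn},
and point (b) of Theorem \ref{structuretheo} gives
$$\dim L \leq 1+\eps.$$

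Choose an affine map $\iota : L \rightarrow \calS$ such that $\iota(y)(u)=y$ for all $y \in L$, and set $g:=G \circ \iota$.
By \eqref{onecolumn}, we have $g(y) \in \K y$ for all $y \in L'$. In particular $g(0)=0$ if $0 \in L$,
so in any case $g$ extends to a linear map on $\Vect(L)$.

Let $s \in \calS$ and set $t:=s-\iota(s(u))$, so that $t(u)=0$. Writing $\vec{G}$ for the linear part of $G$, we find for all $y \in L'$ that
$$G(s)-g(s(u))=\vec{G}(t)=G(\iota(y)+t)-G(\iota(y)) \in \K y.$$
Consequently, if $L'$ contains $0$ or two non-collinear vectors, then $G(s)=g(s(u))$ for all $s \in \calS$.
In that event $g$ is not a scalar multiple of the identity of $\Vect(L)$, because $G$ is non-local.

\vskip 3mm
\noindent \textbf{Case 1:} $\dim L=0$. \\
As $G \neq 0$, we have $L \neq \{0\}$. Then \eqref{onecolumn} gives (a) or (b).

\vskip 3mm
\noindent \textbf{Case 2:} $\dim L=1$ and $0 \in L$. \\
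If $L \neq D$, then $L'=L$ and $g$ is scalar, which is excluded. Hence (c) holds.

\vskip 3mm
\noindent \textbf{Case 3:} $\dim L=1$ and $0 \not\in L$. \\
The points of $L$ are pairwise non-collinear, and at most one of them lies in $D$.
If $\# L' \geq 3$, then $g$ is an endomorphism of the plane $\Vect(L)$ with three pairwise non-collinear eigenvectors,
so it is scalar, which is excluded. If $\# L'=2$, we obtain one of the first two situations in (d). If $\# L'=1$, we obtain (e).

\vskip 3mm
\noindent \textbf{Case 4:} $\dim L=2$. \\
Here $\#\K=2$ and $\# L' \geq 3$, so $G(s)=g(s(u))$ for all $s \in \calS$.
The non-zero points of $L$ add up to $0$, and this is the only non-trivial linear relation between them.
If none of them lies in $D$, then all are eigenvectors of $g$. Applying $g$ to the relation shows that their eigenvalues are equal,
which is excluded. Hence $L$ meets $D \setminus \{0\}$, and $L \setminus D$ is a basis of $\Vect(L)$ made of eigenvectors of $g$.
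This is the third situation in (d), and the proof is complete.

\end{document}
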